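\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{The 3-colour Ramsey numbers of tight and loose cycles in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for all $k\geq 3$ and $\eta>0$, and all large $N$ divisible by $k$, every $3$-colouring of the complete $k$-uniform hypergraph on at least $(1+2/k+\eta)N$ vertices contains a monochromatic tight cycle on $N$ vertices. The constant $1+2/k$ is best possible. We obtain the corresponding sharp constants for loose cycles, for general $\ell$-cycles, and for three cycles of different lengths.
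\end{abstract}

\section{Introduction}

The Ramsey number $R(\h_1,\dots,\h_r)$ of $k$-uniform hypergraphs $\h_1,\dots,\h_r$ is the least $n$ such that every $r$-colouring of the edges of the complete $k$-uniform hypergraph $\K_n^{(k)}$ contains, for some $i$, a copy of $\h_i$ in colour $i$. Paths and cycles are among the few families for which one can hope to find these numbers precisely, and they have been studied for more than fifty years.

For graph cycles, the 2-colour problem was solved by Rosta~\cite{Ros73} and by Faudree and Schelp~\cite{FS74}. Three colours took much longer. \L uczak~\cite{Luc99} found the asymptotics for odd cycles, and Figaj and \L uczak~\cite{FL07} showed that three long even cycles of lengths $N_1\geq N_2\geq N_3$ have Ramsey number asymptotic to $N_1+(N_2+N_3)/2$. Exact diagonal results for long paths and even cycles are given in~\cite{GRSS07,BS09}.

For hypergraphs, let $C_N^{k,\ell}$ denote the $k$-uniform \emph{$\ell$-cycle} on $N$ vertices, where $1\leq\ell<k$ and $k-\ell$ divides $N$. Its vertex set is $\mathbb Z_N$, and its edges are the intervals of $k$ vertices that start at a multiple of $k-\ell$. The cycle is \emph{loose} if $\ell=1$ and \emph{tight} if $\ell=k-1$.

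The 2-colour Ramsey number of the loose cycle is $(1+\frac1{2k-2}+o(1))N$. This is due to Haxell et al.~\cite{HLPRRSS06} for $k=3$ and to Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi~\cite{GSS08} in general; see~\cite{OS14} for exact values when $k=3$. For tight cycles with $k\mid N$ the answer is $(1+\frac1k+o(1))N$, as shown by Haxell et al.~\cite{HLPRRS09} for $k=3$, by Lo and Pfenninger~\cite{LP4} for $k=4$, and by Pfenninger~\cite{Pfe24} for all $k$.

With three colours, the asymptotics are known for $3$-uniform Berge cycles~\cite{GS11}. As far as we are aware, they have not been determined for tight or loose cycles in any uniformity $k\geq3$. For tight cycles with $k\mid N$, the extremal colouring for matchings (see Alon, Frankl and Lov\'asz~\cite{AFL86}) gives the lower bound $(1+\frac2k)N-2$. The best upper bound we know of is $(3+o(1))N$, which follows by applying the Erd\H os--Gallai type theorem of Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM17} to the densest colour.

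We close this gap for every $k$, and treat all $\ell$ at once. Put
\[\kappa=\kappa(k,\ell)=(k-\ell)\left\lceil \frac{k}{k-\ell}\right\rceil .\]
If $k-\ell$ divides $k$, we call the multiples of $k$ \emph{admissible}. Otherwise, all multiples of $k-\ell$ are admissible.

\begin{thm}\label{main}
For all $1\leq \ell<k$ and $\eta>0$ there is an $N_0$ such that all admissible $N_1\geq N_2\geq N_3\geq N_0$ satisfy
\[N_1+\frac{N_2+N_3}{\kappa}-2\ \leq\ R\big(C^{k,\ell}_{N_1},C^{k,\ell}_{N_2},C^{k,\ell}_{N_3}\big)\ \leq\ (1+\eta)N_1+\frac{N_2+N_3}{\kappa}.\]
\end{thm}

We have $\kappa=k$ for tight cycles and $\kappa=2k-2$ for loose cycles, so the diagonal case reads as follows.

\begin{corollary}
Let $k\geq3$. The 3-colour Ramsey number of the $k$-uniform tight cycle on $kn$ vertices is $(k+2+o(1))n$, and that of the $k$-uniform loose cycle with $n$ edges is $(k+o(1))n$.
\end{corollary}

The same asymptotics hold for paths, since a path lies in a slightly longer cycle and the colouring for the lower bound applies equally well. Theorem~\ref{main} contains the theorem of Figaj and \L uczak (take $k=2$) and the asymptotic 2-colour results for hypergraphs quoted above (keep $N_3$ bounded).

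Some divisibility condition is necessary. If $d=\gcd(k,N)<k$, then two colours already avoid the tight cycle of length $N$ on $(1+\frac1d)N-2$ vertices~\cite{LP4}, and a third colour allows $\lceil N/k\rceil-1$ further vertices. We do not determine the Ramsey numbers for such lengths. Also, the obvious analogue of the theorem for four colours fails for $k=2$, because of the affine plane of order three.

Our proof starts from the strategy that Bustamante, H\`an and Stein~\cite{BHS17} used for cycle partitions, which goes back to~\cite{Luc99,HLPRRS09}: long monochromatic cycles are obtained from \emph{monochromatic connected matchings}. Call two $k$-sets \emph{adjacent} if they share $k-1$ vertices. A \emph{pseudo-path} is a sequence of edges in which consecutive edges are adjacent. A \emph{monochromatic component} is a maximal set of edges of one colour, any two of which are joined by a pseudo-path of that colour.

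As in~\cite{ABCM17}, our matchings are fractional. We also allow an edge to use its vertices unevenly. A \emph{profile} is a vector $\alpha=(\alpha_1,\dots,\alpha_k)$ with sum~$1$ and $\alpha_1\geq\dots\geq\alpha_{k-1}=\alpha_k>0$. An \emph{$\alpha$-matching} gives non-negative weights to the orderings of edges. An ordering $(v_1,\dots,v_k)$ of weight $x$ puts load $\alpha_jx$ on $v_j$, and the total load on each vertex must be at most~$1$. The \emph{size} of the $\alpha$-matching is the sum of its weights.

\begin{thm}\label{matching}
Let $k\geq2$, let $\alpha$ be a profile, and let $\mu_1\geq\mu_2\geq\mu_3>0$. Suppose that $m\geq k+2$ and $m\geq\mu_1+\alpha_k(\mu_2+\mu_3)$. Then in every 3-colouring of $\K_m^{(k)}$ there is, for some $i$, a component of colour $i$ which contains an $\alpha$-matching of size at least $\mu_i$.
\end{thm}

Theorem~\ref{matching} is the main new ingredient. The 2-colour arguments in~\cite{BHS17,Pfe24} improve a matching by local exchanges, in the latter case with the help of a separation lemma from~\cite{LPk}. We instead consider the dual weights of all components simultaneously, and use a fixed point argument to find at most $k+2$ vertices on which they contradict each other. Topological methods were already used for matchings without connectedness in~\cite{AFL86}, in a different way.

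Section~\ref{matchings} contains the proof of Theorem~\ref{matching}. Section~\ref{regularity} provides the tools for turning matchings into cycles, and in Section~\ref{mainproof} we deduce Theorem~\ref{main}.

\section{Monochromatic connected matchings}\label{matchings}

We first collect some notation and two standard facts. The colours $1,2,3$ are called red, blue and green. For $w\colon V\to\mathbb R$ and $U\subset V$ we write $w(U)=\sum_{v\in U}w(v)$. Given a profile $\alpha$, a non-negative function $w$ \emph{covers} a $k$-set $e$ if $\sum_j\alpha_jw(v_j)\geq1$ for every ordering $(v_1,\dots,v_k)$ of $e$. Linear programming duality gives the following.

\begin{obs}\label{duality}
The maximum size of an $\alpha$-matching in a hypergraph $\h$ on $V$ equals the minimum of $w(V)$ over all $w$ that cover every edge of $\h$. The minimum is attained by a function with values in $[0,1/\alpha_k]$.
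\end{obs}

Let $|V|=m\geq k+2$. We work with the hypersimplex
\[P=\Big\{y\in[0,1]^V:\sum_{v\in V}y_v=k\Big\}.\]
We call its vertices \emph{corners} and identify them with the $k$-subsets of $V$. For a face $F$, let $S_F$ be the intersection and $T_F$ the union of its corners. The corners of $F$ are exactly the $k$-sets between $S_F$ and $T_F$. If $F$ is not a corner, then $|S_F|<k<|T_F|$ and $\dim F=|T_F\setminus S_F|-1$. A 3-dimensional face with $|S_F|=k-2$ is an \emph{octahedron}; in it, all pairs of corners are adjacent except for the three opposite pairs. Every other face of dimension at most three is a simplex with pairwise adjacent corners.

We regard a function $h\colon V\to\mathbb R$ as a linear function on $P$, and denote by $F(h)$ the face of all points where it is minimal. Order $V$ so that $h(v_1)\leq\dots\leq h(v_m)$. If $h(v_k)<h(v_{k+1})$, then $F(h)$ is the corner $\{v_1,\dots,v_k\}$. Otherwise,
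\begin{equation}\label{minface}
S_{F(h)}=\{v:h(v)<h(v_k)\}\quad\text{and}\quad T_{F(h)}=\{v:h(v)\leq h(v_k)\}.
\end{equation}

A \emph{$j$-chain} of a polytope is a formal sum, modulo 2, of $j$-dimensional faces. The boundary $\partial F$ of a face is the sum of its facets (and is zero if $\dim F=0$). A \emph{chain map} is a linear map on chains that preserves dimension and commutes with $\partial$. Since a polytope is contractible, the Hopf trace formula (see \cite[Section~4.7]{Spa66}) takes the following form.

\begin{thm}\label{hopf}
Let $f$ be a chain map from $P$ to itself which sends every corner to a corner. Then the number of faces $F$ that appear in $f(F)$ is odd.
\end{thm}

Now fix a 3-colouring of $\binom Vk$. Let $\Delta$ be the simplex whose vertices are the monochromatic components. Thus a face $\sigma$ of $\Delta$ is a non-empty set of components, and $\dim\sigma=|\sigma|-1$. We shall apply Theorem~\ref{hopf} to the composition of a chain map from $P$ to $\Delta$ and one from $\Delta$ to $P$. The first of these records the colouring.

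\begin{lem}\label{phi}
There is a chain map $\varphi$ from $P$ to $\Delta$ which sends each corner to its component, and such that the following hold whenever $\sigma$ appears in $\varphi(F)$.
\begin{enumerate}[(i)]
\item $|S_F|\geq k-2$ and $|T_F|\leq k+2$.
\item Every component in $\sigma$ contains a corner of $F$.
\item At most one component in $\sigma$ is red and at most one is blue. If both exist, then they contain adjacent corners of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\dim F\leq2$ and the corners of $F$ lie in distinct components, let $\varphi(F)$ be the set of these components. They have distinct colours, since adjacent corners of one colour lie in the same component.

Call an octahedron \emph{special} if its corners lie in six distinct components. Each colour then occupies one opposite pair. If the components of a special octahedron $F$ are $\R_1,\R_2$ (red), $\B_1,\B_2$ (blue) and $\G_1,\G_2$ (green), let
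\[\varphi(F)=\sum_{i,j\in\{1,2\}}\{\R_i,\B_j,\G_1,\G_2\}.\]
For all remaining faces let $\varphi(F)=0$. Properties (i)--(iii) are immediate. We have to check that $\partial\varphi(F)=\varphi(\partial F)$. For $\dim F\leq2$ this is the usual identity for simplicial maps, and for $\dim F\geq5$ both sides vanish.

Let $\dim F=3$. If $F$ is special, both sides equal the sum of the eight triangles $\{\R_i,\B_j,\G_l\}$. Otherwise the corners of $F$ lie in at most five components, so in some colour they meet at most one component. Every triangle of $\varphi(\partial F)$ has a component of each colour. Hence all these triangles contain one and the same component $\C$. In such a triangle, the side opposite to $\C$ belongs to no other triangle of $\varphi(\partial F)$. As $\partial\varphi(\partial F)=\varphi(\partial\partial F)=0$, it follows that $\varphi(\partial F)=0$.

Finally, let $\dim F=4$. It suffices to show that if $F$ has a special facet, then it has exactly two, and these have the same six components. Since $F$ is not a simplex, $|S_F|$ is $k-2$ or $k-3$. Represent a corner $e$ by the pair $e\setminus S_F$ in the first case, and by the pair $T_F\setminus e$ in the second. The corners become the edges of a complete graph on five vertices $a,b,c,d,v$. Adjacent corners become incident edges, and the octahedral facets become the five copies of~$K_4$.

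Suppose that $abcd$ is special. For distinct $x,y\in\{a,b,c,d\}$ we have that
\begin{equation}\label{samecolour}
\text{if $vx$ and $vy$ have the same colour, then so does $xy$.}
\end{equation}
Indeed, otherwise one of the two edges of this colour in $abcd$ contains $x$ and the other contains $y$, and $vx,vy$ would join their components.

Two of the four edges at $v$ have the same colour. The colours play symmetric roles here, so we may assume that $va$ and $vb$ are red. Then $ab$ and $cd$ are red. Neither $vc$ nor $vd$ is red, since together with $va$ it would join $ab$ to $cd$. By~\eqref{samecolour}, one of $vc,vd$ is blue and the other is green. Exchanging $a$ and $b$ if necessary, we find that $vx$ and $ax$ have the same colour, and thus the same component, for every $x\in\{b,c,d\}$. So $vbcd$ is special, with the same components as $abcd$. The other three copies of $K_4$ contain both $a$ and $v$, and are therefore not special.
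\end{proof}

The second chain map is defined by weights. Suppose that we are given a function $w_\C\colon V\to\mathbb R$ for each component $\C$. A \emph{mixture on $\sigma$} is a function $h_\lambda=\sum_{\C\in\sigma}\lambda_\C w_\C$, where the $\lambda_\C$ are non-negative and have sum~$1$.

\begin{lem}\label{psi}
Suppose that the numbers $w_\C(v)$ are algebraically independent over $\mathbb Q$. Then there is a chain map $\psi$ from $\Delta$ to $P$ which sends each component to a corner, and such that whenever $F$ appears in $\psi(\sigma)$, we have $F=F(h)$ for some mixture $h$ on $\sigma$.
\end{lem}

\begin{proof}
Let $Z(F,\sigma)$ be the set of coefficient vectors $\lambda$ of those mixtures on $\sigma$ for which $F\subset F(h_\lambda)$. The condition that $h_\lambda$ is constant on $F$ is a system of $\dim F$ homogeneous linear equations in $\lambda\in\mathbb R^\sigma$. If $\dim F>0$, its matrix has entries $w_\C(v)-w_\C(v_0)$, where $v_0$ is a fixed vertex of $T_F\setminus S_F$ and $v$ runs through the others. These entries are algebraically independent, so the matrix has full rank. In particular,
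\begin{equation}\label{generic}
Z(F,\sigma)=\emptyset\quad\text{if }\dim F>\dim\sigma.
\end{equation}

Let $\psi(\sigma)$ be the sum of all faces $F$ with $\dim F=\dim\sigma$ and $Z(F,\sigma)\neq\emptyset$. By~\eqref{generic}, each of these faces equals $F(h)$ for a mixture $h$ on $\sigma$, and $\psi(\{\C\})$ is the single corner $F(w_\C)$.

To see that $\psi$ is a chain map, fix $F$ and $\sigma$ with $\dim\sigma=\dim F+1$. Let $\mathcal F$ be the set of faces that have $F$ as a facet. The coefficients of $F$ in $\psi(\partial\sigma)$ and in $\partial\psi(\sigma)$ agree if and only if an even number of the sets
\begin{equation}\label{ends}
Z(F,\sigma\setminus\{\C\})\quad(\C\in\sigma),\qquad Z(F',\sigma)\quad(F'\in\mathcal F)
\end{equation}
are non-empty. We view all of them as subsets of $Z=Z(F,\sigma)$, and may assume that $Z\neq\emptyset$.

By the statement on ranks, the vectors $\lambda\in\mathbb R^\sigma$ with sum $1$ for which $h_\lambda$ is constant on $F$ form a line. Fix a corner $e$ of $F$, and for each $F'\in\mathcal F$ a corner $e_{F'}$ of $F'$ outside $F$. A linear function that is constant on $F$ is minimal there if and only if it does not decrease into any face of $\mathcal F$. Thus $Z$ is the bounded part of our line given by the inequalities
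\[\lambda_\C\geq0\quad(\C\in\sigma),\qquad h_\lambda(e_{F'})\geq h_\lambda(e)\quad(F'\in\mathcal F).\]
The sets in~\eqref{ends} are precisely the subsets of $Z$ on which the respective inequalities hold with equality.

Again by the statement on ranks, each inequality is an equality in at most one point of the line. Moreover, no point of $Z$ gives equality in two of them. Indeed, such a point would be supported on a face of $\sigma$ of dimension smaller than $\dim F(h_\lambda)$, contrary to~\eqref{generic}. Hence $Z$ is a segment of positive length, each endpoint gives equality in exactly one inequality, and no interior point gives equality. So exactly two of the sets in~\eqref{ends} are non-empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matching}]
Suppose that the theorem fails for our colouring. By Observation~\ref{duality}, for each component $\C$, of colour $i$ say, there is a function $w_\C$ which covers all edges of $\C$ and satisfies
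\begin{equation}\label{light}
w_\C(V)<\mu_i.
\end{equation}
After increasing all values slightly, we may assume that they are algebraically independent.

Apply Theorem~\ref{hopf} to $\psi\circ\varphi$. We obtain faces $F$ and $\sigma$ such that $\sigma$ appears in $\varphi(F)$ and $F$ appears in $\psi(\sigma)$. So (i)--(iii) of Lemma~\ref{phi} hold, and $F=F(h)$ for a mixture $h=h_\lambda$ on $\sigma$. Let $\rho_i$ be the sum of the $\lambda_\C$ over the components $\C\in\sigma$ of colour $i$. By~\eqref{light},
\begin{equation}\label{hV}
h(V)<\rho_1\mu_1+\rho_2\mu_2+\rho_3\mu_3.
\end{equation}

Order $V$ so that $h(v_1)\leq\dots\leq h(v_m)$. Let $S=\{v_1,\dots,v_{k-2}\}$, and let $U_j=\{v_1,\dots,v_{k+j}\}$ for $j=0,1,2$. By (i) and the description of $F(h)$, every corner of $F$ contains $S$ and is contained in $U_2$. For $U\supset S$ put
\[\Phi(w,U)=\sum_{i=1}^{k-2}\alpha_iw(v_i)+\alpha_k\,w(U\setminus S).\]
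Since $\alpha_{k-1}=\alpha_k$, we have $\Phi(w_\C,U)\geq1$ whenever $U$ contains a corner of $F$ that belongs to $\C$. We claim that
\begin{equation}\label{three}
\Phi(h,U_0)\geq\rho_1,\qquad\Phi(h,U_1)\geq\rho_1+\rho_2,\qquad\Phi(h,U_2)\geq\rho_1+\rho_2+\rho_3.
\end{equation}

The last inequality follows from (ii). Next, if $e$ is a corner of $F$ in $\C\in\sigma$, then $h(e)=h(U_0)$, and so $\Phi(h,U_0)=\Phi(h,e)\geq\lambda_\C$. By (iii), this gives the first inequality. It also gives the second, unless $\sigma$ has both a red and a blue component. In that case let $e,e'$ be adjacent corners of $F$ in these components. Then $h(e\cup e')=h(U_1)$ by~\eqref{minface}, and so $\Phi(h,U_1)=\Phi(h,e\cup e')\geq\rho_1+\rho_2$. This proves~\eqref{three}.

The coefficients of $h(v_1),\dots,h(v_m)$ in $\Phi(h,U_j)$ are non-increasing and have sum $1+j\alpha_k$. Thus Chebyshev's sum inequality yields
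\[\Phi(h,U_j)\leq(1+j\alpha_k)\frac{h(V)}m.\]
Multiply the inequalities in~\eqref{three} by $\mu_1-\mu_2$, $\mu_2-\mu_3$ and $\mu_3$, respectively, and add them. We get
\[\rho_1\mu_1+\rho_2\mu_2+\rho_3\mu_3\leq\big(\mu_1+\alpha_k(\mu_2+\mu_3)\big)\frac{h(V)}m\leq h(V),\]
which contradicts~\eqref{hV}.
\end{proof}

\section{Hypergraph regularity and embedding}\label{regularity}

For tight cycles, one could now use the regular slices of~\cite{ABCM17}. In order to treat all $\ell$ together we give a direct argument, which needs only weak regularity. Its outline, a bounded number of long paths joined through a reservoir, follows R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS08}. Throughout, $k$ and $\ell$ are fixed, $s=k-\ell$, and $V$ is the vertex set of a 3-coloured $\K_n^{(k)}$.

\paragraph{Weak regularity.}
In a $k$-uniform hypergraph, the \emph{density} of disjoint sets $V_1,\dots,V_k$ is the proportion of their transversals that are edges. The sets are \emph{$\eps$-regular} if passing to any subsets $U_i\subset V_i$ with $|U_i|\geq\eps|V_i|$ changes the density by at most $\eps$.

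\begin{thm}[see \cite{Chu91}]\label{weakreg}
For every $\eps>0$ there is a $T_0$ such that every $k$-uniform hypergraph of sufficiently large order $n$ has a vertex partition $V_0\cup V_1\cup\dots\cup V_t$ with $1/\eps\leq t\leq T_0$, $|V_0|\leq\eps n$ and $|V_1|=\dots=|V_t|$, in which all but at most $\eps\binom tk$ of the $k$-sets of clusters $V_1,\dots,V_t$ are $\eps$-regular.
\end{thm}

\paragraph{Linked sets.}
A \emph{tuple} is a sequence of $k$ distinct vertices; it has the colour of its underlying edge. Two tuples are \emph{adjacent} if they differ in exactly one coordinate. A set $X$ of tuples of one colour is \emph{$(L,\beta)$-linked} if for any two disjoint $x,y\in X$ there are at least $\beta n^{k(L-1)}$ sequences $z$ of $k(L-1)$ vertices such that $xzy$ is a tight path of that colour. That is, $xzy$ has no repeated vertex, and any $k$ consecutive vertices form an edge of that colour.

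Linked sets will play the role of components. To find them we use the graph lemma behind the Balog--Szemer\'edi--Gowers theorem, and a standard consequence of $k$ applications of the Cauchy--Schwarz inequality.

\begin{lem}[see {\cite[Section~5]{FS11}}]\label{bsg}
For every $c>0$ there is a $\delta>0$ such that the following holds for large $M$. Every bipartite graph with parts $A,B$ of size $M$ and at least $cM^2$ edges has sets $A'\subset A$ and $B'\subset B$ of size at least $\delta M$ such that any $a\in A'$ and $b\in B'$ are joined by at least $\delta M^2$ paths of length three.
\end{lem}

\begin{obs}\label{box}
If $D$ has density $c$ in a product $W=W_1\times\dots\times W_k$ of finite sets, then at least $c^{2^k}|W|^2$ pairs $(x,y)\in W^2$ satisfy $\prod_i\{x_i,y_i\}\subset D$.
\end{obs}

\begin{lem}\label{classes}
For every $\gamma>0$ there are $q\in\mathbb N$, $\beta>0$ and a multiple $L$ of $k!$ such that the following holds for large $n$. In every 3-colouring of $\K_n^{(k)}$ there are at most $q$ disjoint $(L,\beta)$-linked sets, called \emph{classes}, such that
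\begin{enumerate}[(a)]
\item at most $\gamma n^k$ tuples lie in no class, and
\item at most $\gamma n^{k+1}$ ordered pairs of adjacent tuples lie in two different classes of the same colour.
\end{enumerate}
\end{lem}

\begin{proof}
Implicit constants in this proof depend only on $k$ and $\gamma$. Define a graph $\Gamma$ on $V^k$, with loops allowed, by joining $x$ and $y$ if all members of $\prod_i\{x_i,y_i\}$ are tuples of one colour. Concatenating the tuples along a walk in $\Gamma$ gives a monochromatic tight path, provided that no vertex of $V$ is repeated.

We choose disjoint monochromatic sets of tuples, called \emph{cells}, one at a time. Suppose that for some colour the set $D$ of its tuples outside the earlier cells has size more than $\gamma n^k/3$. By Observation~\ref{box}, at least $(\gamma/3)^{2^k}n^{2k}$ pairs in $D\times D$ are edges of $\Gamma$. Apply Lemma~\ref{bsg} to the bipartite graph that these pairs form between two copies of $V^k$, and take $A'\subset D$ as the next cell. It has size at least $\delta n^k$, and by going through $B'$ we see that
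\begin{equation}\label{six}
\text{any two members of a cell are joined by $\Omega(n^{5k})$ walks of length six.}
\end{equation}
The process stops with at most $q=\lceil1/\delta\rceil$ cells, which contain all but at most $\gamma n^k$ tuples.

Call two cells $X,Y$ of the same colour \emph{close} if $X=Y$ or if $X\times Y$ contains at least $\gamma n^{k+1}/q^2$ adjacent pairs. We claim that
\begin{equation}\label{close}
\text{if $X$ and $Y$ are close, then $\Omega(n^{2k})$ pairs in $X\times Y$ are edges of $\Gamma$.}
\end{equation}
For $X=Y$ this is Observation~\ref{box}. Otherwise, $\Omega(n^{k+1})$ adjacent pairs $(x,y)\in X\times Y$ differ in the same coordinate, say the first. Encode them as points $((x_1,y_1),x_2,\dots,x_k)$ of $V^2\times V\times\dots\times V$. Observation~\ref{box} gives $\Omega(n^{2k+2})$ pairs of points $((u,u'),x_2,\dots,x_k)$ and $((v,v'),z_2,\dots,z_k)$ which span a product inside this set. For each of them, $(u,x_2,\dots,x_k)\in X$ and $(v',z_2,\dots,z_k)\in Y$ are joined in $\Gamma$. Each such edge arises at most $n^2$ times, and~\eqref{close} follows.

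Define a class as the union of the cells in a connected component of the closeness relation. Then (a) and (b) hold. Put $g=q\cdot k!$ and $L=7g+6\cdot k!$. If $x,y$ are disjoint tuples in one class, we can go from the cell of $x$ to the cell of $y$ in exactly $g$ steps between close cells. Realise each step by a walk from~\eqref{six} followed by an edge from~\eqref{close}, and finish with $k!$ walks from~\eqref{six} whose ends lie in the cell of $y$. This gives $\Omega(n^{k(L-1)})$ walks of length $L$ from $x$ to $y$. Only $O(n^{k(L-1)-1})$ of them repeat a vertex of $V$. So the classes are $(L,\beta)$-linked for some $\beta=\beta(k,\gamma)>0$.
\end{proof}

\paragraph{Embedding cycles.}
Write $k=cs+b$ with $0\leq b<s$. From now on, $\alpha$ is the vector with
\begin{equation}\label{profile}
(s-b)c\ \text{ entries }\ \frac1{sc},\quad\text{followed by}\quad b(c+1)\ \text{ entries }\ \frac1{s(c+1)}.
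\end{equation}
It has $k$ entries with sum $1$, and its smallest entry $1/\kappa$ occurs at least twice. So $\alpha$ is a profile with $\alpha_k=1/\kappa$.

For a multiple $D$ of $s$, the \emph{$\ell$-path of span $D$} has vertices $u_0,\dots,u_{D+k-1}$ and edges $e_i=\{u_{is},\dots,u_{is+k-1}\}$ for $0\leq i\leq D/s$. Its \emph{ends} are the sequences of its first $k$ and its last $k$ vertices. A \emph{labelling} is a map from its vertices to $[k]$ which is bijective on each edge. Put $D_0=3sk^4$, which is admissible. The next lemma uses the flexibility of $\ell$-paths with $s\nmid k$, which was exploited by K\"uhn, Mycroft and Osthus~\cite{KMO10}.

\begin{lem}\label{labelling}
Let $D\geq D_0$ be admissible and let $\pi$ be a permutation of $[k]$. The $\ell$-path of span $D$ has a labelling in which both ends read $(1,\dots,k)$, and each label $j$ is used at most $\alpha_{\pi(j)}D+D_0$ times.
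\end{lem}

\begin{proof}
If $s\mid k$, then $\alpha$ is constant and $k\mid D$, so we can repeat $1,\dots,k$ periodically. Assume that $s\nmid k$.

We first show that for $g=k^3$, any bijective labellings of $e_0$ and $e_g$ extend to the path between them. Identify each edge with $\mathbb Z_k$ by reducing indices modulo $k$. A labelling is then a sequence of bijections $f_i\colon\mathbb Z_k\to[k]$ such that $f_{i+1}$ agrees with $f_i$ outside the window $\{is,\dots,is+s-1\}$. In any $k$ consecutive steps, the starting points of the windows run through all multiples of $\gcd(s,k)$. As $\gcd(s,k)<s$, any two consecutive residues lie together in one of these windows. So in $k$ steps we can exchange the labels of any two consecutive residues, or change nothing. At most $k^2$ such exchanges produce any permutation, as required.

Now, for $0\leq j<s$, give $u_{is+j}$ the symbol $(j,\,i\bmod (c+1))$ if $j<b$, and the symbol $(j,\,i\bmod c)$ otherwise. Each edge sees each of the $k$ symbols once. By~\eqref{profile}, we can rename the symbols as labels so that label $j$ recurs with period $1/\alpha_{\pi(j)}$. Keep this labelling on $e_g,\dots,e_{D/s-g}$, and use the previous paragraph to reach the prescribed labels at both ends. Label $j$ is used at most $\alpha_{\pi(j)}(D+k)+1+2gs\leq\alpha_{\pi(j)}D+D_0$ times.
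\end{proof}

We say that a function covers a tuple if it covers the underlying edge, with respect to the profile~\eqref{profile}.

\begin{lem}\label{embedding}
For all $\beta,\xi>0$ and every multiple $L$ of $k!$ there is an $N_0$ such that the following holds for $n\geq N_0$. For every $(L,\beta)$-linked set $X$ there is a function $w\colon V\to[0,\kappa]$ such that
\begin{enumerate}[(a)]
\item $w$ covers all but at most $\xi n^k$ tuples of $X$, and
\item for every admissible $N$ with $N_0\leq N\leq w(V)-\xi n$ there is a copy of $C_N^{k,\ell}$ in the colour of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\xi\leq1$. Let $\eps=\xi/(3k^2)$. First choose a reservoir $Q\subset V$ with $|Q|\leq\eps n$ such that any two disjoint tuples of $X$ have $\Omega(n^{k(L-1)})$ connecting sequences $z$ inside $Q$. A random set containing each vertex with probability $\eps/2$ has these properties with high probability. Indeed, each vertex lies in $O(n^{k(L-1)-1})$ sequences, so by the bounded differences inequality each pair of tuples fails with probability $e^{-\Omega(n)}$.

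Let $\h$ be the hypergraph on $V\setminus Q$ whose edges are the $k$-sets with an ordering in $X$. Apply Theorem~\ref{weakreg} to obtain clusters $V_1,\dots,V_t$ of size $n'$. Let $\R$ be the hypergraph on $[t]$ formed by the $\eps$-regular $k$-sets of density at least $2\eps$. Take a maximum $\alpha$-matching $x$ in $\R$, of size $\nu\leq t$, and a function $w'\colon[t]\to[0,\kappa]$ of total weight $\nu$ as in Observation~\ref{duality}. Set $w=w'(i)$ on $V_i$ for $i\in[t]$, and $w=0$ elsewhere. Then $w(V)=\nu n'$.

A tuple of $X$ that is not covered by $w$ meets $Q\cup V_0$, or has two vertices in one cluster, or lies in an irregular $k$-set of clusters, or lies in one of density below $2\eps$. There are at most $(2k+k^2+1+2)\eps n^k\leq\xi n^k$ such tuples. This proves (a).

For (b), put $u=\lceil\eps n'\rceil$ and $\delta=\eps/k!$. Fix $\zeta>0$, depending only on $k$, $\eps$ and $T_0$, so small that for large $n$ there is an admissible $D^*$ with
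\[D^*\geq\zeta n,\qquad t^kD^*\leq\eps n,\qquad D^*+k\leq\delta u/k.\]
To each ordered edge $e$ of $\R$ we allot $\lfloor(1-2\eps)x(e)n'/D^*\rfloor$ paths. Their total number $p$ satisfies
\begin{equation}\label{p}
p\leq1/\zeta\qquad\text{and}\qquad pD^*\geq\nu n'-3\eps n\geq w(V)-\xi n.
\end{equation}
Take $N_0\geq(D_0+kL)/\zeta$ large, and let $N$ be as in (b). As $kL$ is admissible, \eqref{p} allows us to write
\[N=D_1+\dots+D_p+pkL\]
with admissible $D_1,\dots,D_p$ between $D_0$ and $D^*$.

We embed disjoint $\ell$-paths of spans $D_1,\dots,D_p$ in $\h$, one after the other. The ends of each path will lie in $X$. A path allotted to $(i_1,\dots,i_k)$ will lie in $V_{i_1}\cup\dots\cup V_{i_k}$, and use at most $\alpha_jD^*+D_0$ vertices of $V_{i_j}$. Since $x$ is an $\alpha$-matching, at most $(1-2\eps)n'+pD_0\leq n'-u$ vertices of any cluster are ever used.

Suppose that the next path is allotted to $(i_1,\dots,i_k)$. Choose sets $U_j\subset V_{i_j}$ of $u$ unused vertices. By regularity they have density at least $\eps$. So for some permutation $\pi$, at least $\delta u^k$ tuples of $X$ lie in $U_{\pi(1)}\times\dots\times U_{\pi(k)}$. A \emph{line} of this product is obtained by fixing all coordinates but one. As long as some line contains at least one but fewer than $\delta u/k$ of these tuples, delete them. There are $ku^{k-1}$ lines, so a non-empty set $X'\subset X$ remains.

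Label the path as in Lemma~\ref{labelling}. We embed it so that vertices with label $j$ go to $U_{\pi(j)}$, and every edge, ordered by its labels, becomes a tuple of $X'$. Start with any tuple of $X'$. To pass from one edge to the next, replace the $s$ outgoing vertices one at a time by unused vertices, always staying in $X'$. This is possible because every line that meets $X'$ contains at least $\delta u/k\geq D^*+k$ of its tuples. The resulting path has the required properties.

Finally, join the last end of each path to the first end of the next, cyclically, by disjoint connecting sequences in $Q$. This can be done greedily, since the earlier connections rule out only $O(n^{k(L-1)-1})$ sequences. Each connection is a tight path whose ends start $kL$ positions apart. As $s\mid kL$, it contains a spanning $\ell$-path with the same ends. We obtain an $\ell$-cycle in the colour of $X$ on exactly $N$ vertices.
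\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Theorem~\ref{matching} allows no exceptional edges, while the lemmas of Section~\ref{regularity} produce some. We avoid them by passing to a random vertex set of constant size, an idea used systematically by Lang~\cite{Lan23}.

\begin{proof}[Proof of Theorem~\ref{main}]
For the lower bound, take disjoint sets $V_1,V_2,V_3$ with $|V_1|=N_1-1$ and $|V_i|=\lceil N_i/\kappa\rceil-1$ for $i=2,3$. Give each edge the largest colour $i$ such that it meets $V_i$. All red edges lie in $V_1$, so there is no red $C^{k,\ell}_{N_1}$. The cycle $C_{N_i}^{k,\ell}$ has $N_i/s$ edges and maximum degree $\lceil k/s\rceil$, so at least $N_i/\kappa$ vertices are needed to meet all its edges. Hence it does not appear in colour $i$ for $i=2,3$ either.

For the upper bound, assume that $\eta\leq1$. Choose $m\geq40k\kappa/\eta$ so large that
\begin{equation}\label{m}
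m^k\exp\Big(-\frac{\eta^2m}{800\kappa^2}\Big)<\frac12.
\end{equation}
Apply Lemma~\ref{classes} with $\gamma=1/(10km^{k+1})$ to obtain $q$, $\beta$ and $L$. Then apply Lemma~\ref{embedding} with $\xi=\min\{\gamma/q,\eta/20\}$, and let $N_0$ be large in terms of all these constants.

Let $n=\lfloor(1+\eta)N_1+(N_2+N_3)/\kappa\rfloor$. Since $\kappa\geq2$, we have $n\leq3N_1$, and hence $N_1+(N_2+N_3)/\kappa\leq(1-\eta/4)n$. So the numbers $\mu_i=(N_i/n+\eta/10)m$ satisfy
\begin{equation}\label{mu}
\mu_1+\frac{\mu_2+\mu_3}\kappa\leq m.
\end{equation}

Suppose that some 3-colouring of $\K_n^{(k)}$ contains no $C_{N_i}^{k,\ell}$ in colour $i$, for any $i$. Take the classes given by Lemma~\ref{classes}, and for each class $X$ the function $w_X$ given by Lemma~\ref{embedding}. If $X$ has colour $i$, then
\begin{equation}\label{wX}
w_X(V)<N_i+\xi n.
\end{equation}

Choose $z_1,\dots,z_m\in V$ independently and uniformly at random, and let $Z$ be the set of these vertices. We claim that with positive probability
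\begin{enumerate}[(1)]
\item $z_1,\dots,z_m$ are distinct;
\item every tuple in $Z$ lies in a class $X$ and is covered by $w_X$;
\item no two adjacent tuples in $Z$ lie in different classes of the same colour;
\item if a class $X$ of colour $i$ contains a tuple in $Z$, then $w_X(Z)<\mu_i$.
\end{enumerate}
The first three properties fail with total probability at most
\[\frac{m^2}n+m^k(\gamma+q\xi)+km^{k+1}\gamma<\frac12.\]
For (4), fix a sequence of $k$ distinct indices and condition on the corresponding vertices. Suppose that they form a tuple in a class $X$ of colour $i$. They contribute at most $k\kappa\leq\eta m/40$ to $\sum_jw_X(z_j)$. The other $m-k$ terms are independent, lie in $[0,\kappa]$, and by~\eqref{wX} have expected sum at most $\mu_i-\eta m/20$. By Hoeffding's inequality, the whole sum reaches $\mu_i$ with probability at most $\exp(-\eta^2m/(800\kappa^2))$. There are at most $m^k$ sequences of indices, so by~\eqref{m}, property (4) fails with probability less than $1/2$. This proves the claim.

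Fix such a set $Z$. By~\eqref{mu} and Theorem~\ref{matching}, the colouring induced on $Z$ has a component $\C$, of colour $i$ say, with an $\alpha$-matching of size at least $\mu_i$. Order one edge of $\C$ arbitrarily, and let $X$ be the class of this tuple. We can carry the ordering along any pseudo-path in $\C$, by putting each incoming vertex in the place of the outgoing one. By (2) and (3), all tuples obtained in this way lie in $X$. So every edge of $\C$ has an ordering in $X$, and by (2) it is covered by $w_X$. Observation~\ref{duality} now gives $w_X(Z)\geq\mu_i$, contradicting~(4).
\end{proof}

\end{document}
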